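\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bT{{\mathbb T}}
\newcommand\cA{{\mathcal A}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\ol{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}

\title{Connes embeddability for non-Kac free unitary and orthogonal groups}
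\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the von Neumann algebras of the free unitary groups $U_F^+$ and the free orthogonal groups $O_F^+$ have the QWEP for all values of the parameter $F$. Equivalently, they embed with expectation into an ultrapower of the injective factor of type $\mathrm{III}_1$. This was known in the Kac case, through topological generation, and for $2\times 2$ matrices $F$. We construct approximate solutions of the defining relations inside a free Araki--Woods factor, with moments lying exactly in the span of the non-crossing pairings.
\end{abstract}

\section*{Introduction}

A tracial von Neumann algebra with separable predual is Connes embeddable if and only if it has the \emph{QWEP}, meaning that it is a quotient of a $C^*$-algebra with the weak expectation property \cite{kirch}. The second condition makes sense without a trace, and is still an embedding property. By \cite{ahw}, a von Neumann algebra with separable predual has the QWEP exactly when it embeds, as the range of a faithful normal conditional expectation, into the ultrapower $\cR_\infty^\omega$ of the injective $\mathrm{III}_1$ factor.

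We study this property for the free quantum groups $U_F^+$ and $O_F^+$ of \cite{vdw,ban}, which depend on an invertible $N\times N$ matrix $F$. Their Haar states are traces only when $F$ is a multiple of a unitary (the \emph{Kac case}). For $F=1$ the question was settled in \cite{bcv,chi-rfd} when $N\ne3$, and in \cite{chi} when $N=3$:

\begin{theorem}\label{th.old}
The tracial von Neumann algebras $L^\infty(U_N^+)$ and $L^\infty(O_N^+)$, $N\ge2$, are Connes embeddable.
\end{theorem}

Other approximation properties, such as the Haagerup property and weak amenability, have been extended from the Kac case to all $F$ \cite{dfy}. For Connes embeddability this was known only when $N=2$, where $L^\infty(O_F^+)$ is injective and $L^\infty(U_F^+)$ is a free Araki--Woods factor \cite{ban,dc}. We know of no earlier non-Kac case with $N\ge3$. The purpose of this paper is to treat all of them (Theorems \ref{th.u} and \ref{th.o}):

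\begin{theorem}\label{th.main}
Let $N\ge 2$ and $F\in GL_N(\bC)$. Then $L^\infty(U_F^+)$ has the QWEP. If $F\ol F=\pm1$, so does $L^\infty(O_F^+)$.
\end{theorem}

The argument of \cite{chi} rests on the topological generation result $U_N^+=\langle U_N,U_{N-1}^+\rangle$, which says that a tensor fixed by both subgroups is a combination of non-crossing pairings. A state whose moments are such combinations is the Haar state. Embeddability thus follows once embeddable models have enough symmetry to push their moments into the span of those pairings. This principle is present also in \cite{bcv,chi-rfd}, and our proof likewise identifies the Haar state by its non-crossing moments.

Outside the Kac case the models cannot be obtained as before. Finite-dimensional $*$-representations see only the maximal Kac subgroup \cite{sol}. Convolving the Haar states of non-Kac subgroups does not in general preserve the KMS condition, which is what provides the conditional expectation. In our models the roles of symmetry and relations are reversed:
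\begin{itemize}
\item The symmetry is imposed exactly. We work inside a free Araki--Woods factor with a class of matrices whose moments are non-crossing and whose modular behavior is the correct one.
\item The relations are reached only in the limit. We show that a pair of unitaries in this class which violates them can be improved by a small perturbation involving a new free variable.
\end{itemize}

Several other ingredients have precedents. Free quantum groups were made to act on free Araki--Woods factors in \cite{vaes}, and their generators were compared with generalized circular elements in \cite{bk}. Our class of matrices is modeled on the construction of \cite{gjs}. The perturbations are suggested by the shift structure of the edge-reversing operator on the quantum Cayley tree \cite{ver}, whose relation to the linearized defining equations was found in \cite{bv}. Optimizing by second-order steps along new directions is an idea from spin glass theory \cite{sub}, and an iteration that increases our functional in the setting of finite matrices was explored in \cite{ral}.

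Section \ref{se.prel} fixes notation and lists the results we quote.

Section \ref{se.main} constructs the approximate solutions, in Proposition \ref{pr.main}.

Section \ref{se.appl} deduces Theorem \ref{th.main}, passing from the unitary to the orthogonal case through the projective versions as in \cite{chi}.

\section{Preliminaries}\label{se.prel}

Our reference for compact quantum groups is \cite{nt}. We write $\cO(G)$ for the Hopf $*$-algebra of $G$ and $L^\infty(G)$ for its von Neumann completion with respect to the Haar state. Representations are finite-dimensional and unitary. A representation is denoted by its Hilbert space $x$, its matrix of coefficients by $u^x$, and its space of fixed vectors by $\Fix(x)$.

Each $x$ carries Woronowicz's positive operator $Q_x$. These operators commute with intertwiners, and $Q_{x\otimes y}=Q_x\otimes Q_y$. We use orthonormal bases $(e_i)$ of eigenvectors, with eigenvalues $Q_{x,i}$. For an intertwiner $t:x\to x$ the quantum trace is
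\[
\Tr t=\tr(Q_xt)=\tr(Q_x^{-1}t),
\]
where $\tr$ is the ordinary unnormalized trace. The conjugate representation $\ol x$ has basis $(\ol e_i)$ and eigenvalues $Q_{x,i}^{-1}$, and we identify $\ol{x\otimes y}$ with $\ol y\otimes\ol x$. The vectors
\[
r_x=\sum_iQ_{x,i}^{1/2}\,e_i\otimes\ol e_i\in\Fix(x\otimes\ol x)
\]
satisfy $r_{x\otimes y}=(1\otimes r_y\otimes1)r_x$. We omit the subscript of $r$ when the context determines it.

A \emph{matrix of type $(x,y)$} over a $*$-algebra $\cM$ is an element of $B(y,x)\otimes\cM$. For such matrices we put
\[
(X\odot Y)_{ik,jl}=X_{ij}Y_{kl},\qquad
\ol X_{ij}=(Q_{x,i}/Q_{y,j})^{1/2}X_{ij}^*.
\]
Thus $\ol X$ has type $(\ol x,\ol y)$ and $\ol{X\odot Y}=\ol Y\odot\ol X$, while $u^{x\otimes y}=u^x\odot u^y$ and $u^{\ol x}=\ol{u^x}$. Comparing entries gives
\begin{equation}\label{eq.triple}
XY^*Z=(1\otimes r^*)(X\odot\ol Y\odot Z)(r\otimes1)
\end{equation}
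whenever the left side is defined.

\begin{example}\label{ex.u}
Up to isomorphism, each \emph{free unitary group} $U_F^+$ has $F=Q^{1/2}$ for a positive matrix $Q=\mathrm{diag}(Q_1,\dots,Q_N)$ with
\[
\delta:=\tr Q=\tr Q^{-1}\ge N.
\]
Its fundamental representation is $V=\bC^N$, with $Q_V=Q$. The algebra $\cO(U_F^+)$ is universally generated by the entries of a matrix $u$ of type $(V,V)$ such that $u$ and $\ol u$ are unitary.
\end{example}

\begin{example}\label{ex.o}
If $F\ol F=\pm1$, with $\ol F$ the entrywise conjugate, the algebra of the \emph{free orthogonal group} $O_F^+$ is universally generated by the entries of a unitary $v$ with $v=F(v_{ij}^*)_{i,j}F^{-1}$.
\end{example}

We need the following facts on the representations of $U_F^+$ \cite{ban}. A \emph{word} of length $k$ is a tensor product of $k$ factors $V$ or $\ol V$. Every irreducible representation occurs in a word. The fixed vectors of a word are spanned by the vectors $r_\pi$, where $\pi$ is a non-crossing pairing of factors $V$ with factors $\ol V$ and $r_\pi$ places a copy of $r$ on each pair.

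An alternating word of length $k$ contains exactly one irreducible representation that occurs in no shorter word, and contains it once. The projection onto it is the Jones--Wenzl projection, which we denote by $p_k$ whichever letter the word begins with. The numbers $d_k=\Tr p_k$ satisfy $d_0=1$, $d_1=\delta$ and $d_{k+1}=\delta d_k-d_{k-1}$. Writing $\delta=q+q^{-1}$ with $0<q\le1$, we therefore have
\begin{equation}\label{eq.dim}
q^{-1}\le d_k/d_{k-1}\le\delta.
\end{equation}
The partial quantum trace of $p_k$ over its first or last factor is $(d_k/d_{k-1})p_{k-1}$. Wenzl's recursion reads
\begin{equation}\label{eq.wenzl}
p_k\otimes1=p_{k+1}+\iota\iota^*,\qquad
\iota=(d_{k-1}/d_k)^{1/2}(p_k\otimes1)(1\otimes r),\qquad \iota^*\iota=p_{k-1},
\end{equation}
and there is a mirror formula for $1\otimes p_k$.

\begin{example}\label{ex.faw}
Fix $Q$ as in Example \ref{ex.u}. Let $\ell(\cdot)$ denote the creation operators on the full Fock space over a Hilbert space with orthonormal basis $e^n_{ij},f^n_{ij}$, where $n\ge1$ and $1\le i,j\le N$. Define matrices $S^n$ of type $(V,V)$ by
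\[
S^n_{ij}=\delta^{-1/2}\bigl(Q_i^{-1/2}\ell(e^n_{ij})+Q_j^{1/2}\ell(f^n_{ij})^*\bigr).
\]
Their entries generate a \emph{free Araki--Woods factor} $\cM$ \cite{shl}. The vacuum state $\varphi$ is faithful on $\cM$, the entries are $*$-free, and the modular group is given by $\sigma_t(S^n_{ij})=(Q_iQ_j)^{it}S^n_{ij}$.

Write $E=\id\otimes\varphi$ for the entrywise expectation of a matrix over $\cM$. For $S=S^n$ one computes
\[
E(S\odot\ol S)=\delta^{-1}r_Vr_V^*,\qquad E(\ol S\odot S)=\delta^{-1}r_{\ol V}r_{\ol V}^*.
\]
If $W$ is a $\odot$-product of $m$ matrices among the $S^n$ and $\ol{S^n}$, the free Wick formula then gives
\begin{equation}\label{eq.wick}
E(W)=\delta^{-m/2}\sum_\pi r_\pi r_\pi^*,
\end{equation}
summed over the non-crossing pairings that match each $S^n$ with an $\ol{S^n}$.
\end{example}

Finally, we quote three facts on the QWEP.
\begin{itemize}
\item[(Q1)] Free Araki--Woods factors have the QWEP \cite{ps,nou}.
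\item[(Q2)] The QWEP passes to matrix algebras. If the identity of $\cN$ factors through a QWEP algebra by unital completely positive maps, then $\cN$ has the QWEP \cite{kirch,oz}.
\item[(Q3)] The QWEP passes to Ocneanu ultrapowers \cite{ahw}.
\end{itemize}

\section{Approximate models for free unitary groups}\label{se.main}

In this section all representations are those of $U_F^+$, and $\cM$ is as in Example \ref{ex.faw}.

\begin{definition}\label{def.nc}
Let $\cA_n(x,y)$ be the $\sigma$-weakly closed span of the matrices $sWt$ of type $(x,y)$, where $s,t$ are intertwiners and $W$ is a possibly empty $\odot$-product of matrices among $S^1,\ol{S^1},\dots,S^n,\ol{S^n}$. The elements of $\cA(x,y)=\bigcup_n\cA_n(x,y)$ are the \emph{non-crossing matrices}. We abbreviate $\cA_n(x,x)$ and $\cA(x,x)$ to $\cA_n(x)$ and $\cA(x)$.
\end{definition}

For fixed $n$ these spaces are stable under $\odot$, conjugation and composition with intertwiners. By \eqref{eq.triple} they are also stable under triple products $XY^*Z$. Every $X\in\cA(x,y)$ satisfies
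\begin{equation}\label{eq.nc}
\sigma_t(X)=Q_x^{it}XQ_y^{it},\qquad
E(X)\in\mathrm{span}\{\xi\eta^*:\xi\in\Fix(x),\ \eta\in\Fix(y)\},
\end{equation}
the second property by \eqref{eq.wick}. We give $\cA(x,y)$ the inner product
\[
\langle X,Y\rangle=\tr\bigl(Q_yE(X^*Y)\bigr)
\]
and denote the corresponding norm by $\|\cdot\|_2$. The aim of the section is the following.

\begin{proposition}\label{pr.main}
Suppose $\delta\ge3$. For every $\varepsilon>0$ there are unitaries $U\in\cA(V)$ and $U'\in\cA(\ol V)$ with $\|\ol U-U'\|_2<\varepsilon$.
\end{proposition}

We first show that non-crossing matrices can be handled as though $\varphi$ were a trace.

\begin{lemma}\label{le.calc}
\begin{enumerate}
\item[(a)] For $X,Y\in\cA(x,y)$ the operators $E(X^*Y)$ and $E(YX^*)$ are intertwiners, and
\[
\langle X,Y\rangle=\Tr E(X^*Y)=\Tr E(YX^*)
=r_{\ol x}^*E(\ol X\odot Y)r_{\ol y}=r_x^*E(Y\odot\ol X)r_y.
\]
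In particular $\langle\ol X,\ol Y\rangle=\langle Y,X\rangle$.
\item[(b)] For non-crossing matrices of compatible types,
\begin{align*}
\langle X,(1\otimes r^*)(Z\odot Y)(1\otimes r)\rangle&=\langle X\odot\ol Y,Z\rangle,\\
\langle X,(r^*\otimes1)(Y\odot Z)(r\otimes1)\rangle&=\langle\ol Y\odot X,Z\rangle.
\end{align*}
\item[(c)] If $X\in\cA_n(z)$ is unitary, then $X^*\cA_n(z)$ is a von Neumann algebra, and $\tau=\Tr\circ E$ is a faithful normal finite trace on it.
\item[(d)] The spaces $\cA_1(V)$ and $\cA_1(\ol V)$ contain unitaries.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq.nc}, $E(\ol X\odot Y)$ and $E(Y\odot\ol X)$ are intertwiners. So are $E(X^*Y)$ and $E(YX^*)$, by \eqref{eq.triple} with an identity matrix as one of the outer factors. The KMS condition and \eqref{eq.nc} give
\[
\varphi(Y_{ij}X_{ij}^*)=Q_{x,i}Q_{y,j}\,\varphi(X_{ij}^*Y_{ij}),
\]
whence $\tr(Q_x^{-1}E(YX^*))=\tr(Q_yE(X^*Y))$. The last two expressions in the statement are, entry by entry, $\tr(Q_y^{-1}E(X^*Y))$ and $\tr(Q_xE(YX^*))$. Since $Q$ and $Q^{-1}$ give the same trace on intertwiners, all of these numbers agree.

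(b) By (a), both sides of the first identity equal $r^*E(Z\odot Y\odot\ol X)r$. Both sides of the second equal $r^*E(\ol X\odot Y\odot Z)r$.

(c) The space is $\sigma$-weakly closed and unital, and is a $*$-algebra by stability under triple products. By \eqref{eq.nc} it lies in the centralizer of the faithful normal functional $\tr(Q_z\,\cdot\,)\otimes\varphi$.

(d) Let $S$ be $S^1$ or $\ol{S^1}$. Then $E(S^*S)=E(SS^*)=1$. In the Wick expansion of $E((S^*S)^k)$ or $E((SS^*)^k)$, removing adjacent pairs one at a time shows that each non-crossing pairing contributes the identity matrix. The moments of $S^*S$ and $SS^*$ with respect to a faithful normal state are therefore the Catalan numbers. The corresponding free Poisson law has no atom at $0$, so the polar part of $S$ is unitary. It is a $\sigma$-weak limit of matrices $Sf(S^*S)$ with $f$ a polynomial, hence non-crossing.
\end{proof}

Next we describe the directions in which we will perturb. Let $V_k=V$ for even $k$ and $V_k=\ol V$ for odd $k$, and set
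\[
L_k=V_k\otimes\cdots\otimes V_1,\qquad R_k=V_1\otimes\cdots\otimes V_k.
\]
For $k\ge1$ the word $L_k\otimes V_0\otimes R_k$ is alternating of length $2k+1$. It has two intertwiners to $V_k$,
\[
\alpha_k=1\otimes r_{\ol{R_k}}^*,\qquad \beta_k=r_{L_k}^*\otimes1,
\]
which contract its last, respectively first, $2k$ factors in nested pairs. Fix $n$ and write $S=S^{n+1}$. For $g\in\cA_n(L_k)$ and $h\in\cA_n(R_k)$ put
\[
Z_k(g,h)=\alpha_k(g\odot S\odot h)\beta_k^*\in\cA_{n+1}(V_k).
\]
The row index of this matrix is the first row index of $g$, and its column index is the last column index of $h$.

\begin{lemma}\label{le.wick}
Suppose $g=p_kgp_k$ and $h=p_khp_k$.
\begin{enumerate}
\item[(a)] Let $Y=s(g'\odot S\odot h')t\in\cA_{n+1}(V_k)$, where $s,t$ are intertwiners, $g'\in\cA_n(x,y)$ and $h'\in\cA_n(x',y')$. If one of $x,y,x',y'$ is a word of length less than $k$, then $\langle Z_k(g,h),Y\rangle=0$.
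\item[(b)] For all $g'\in\cA_n(L_k)$ and $h'\in\cA_n(R_k)$,
\[
\langle Z_k(g,h),Z_k(g',h')\rangle=\frac{\langle g,g'\rangle\langle h,h'\rangle}{\delta\,d_{k-1}^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,a',b,b'$ in the von Neumann algebra generated by the entries of $S^1,\dots,S^n$, freeness gives
\[
\varphi(b^*S_{ij}^*a^*a'S_{i'j'}b')=\varphi(a^*a')\,\varphi(S_{ij}^*S_{i'j'})\,\varphi(b^*b').
\]
Hence $E(\ol h\odot\ol S\odot\ol g\odot g'\odot S\odot h')$ is the tensor product of the three operators
\[
E(\ol g\odot g'),\qquad E(\ol S\odot S)=\delta^{-1}rr^*,\qquad E(\ol h\odot h'),
\]
placed in nested positions. By Lemma \ref{le.calc}(a) it determines the inner products in question.

In case (a), the range of $p_k$ does not occur in the short word. By \eqref{eq.nc}, the first or the third operator vanishes.

In case (b), the range of $p_k$ occurs once in $L_k$. So \eqref{eq.nc} makes $E(\ol g\odot g')$ a multiple of $\rho\rho^*$, where $\rho=(1\otimes p_k)r$. As $r^*\rho=d_k$, Lemma \ref{le.calc}(a) identifies the multiple as $d_k^{-2}\langle g,g'\rangle$. The same holds for $h$. With $P=p_k\otimes1\otimes p_k$ we obtain
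\[
\langle Z_k(g,h),Z_k(g',h')\rangle
=\frac{\langle g,g'\rangle\langle h,h'\rangle}{\delta\,d_k^4}\,
\Tr(\alpha_kP\alpha_k^*)\,\Tr(\beta_kP\beta_k^*).
\]
Sliding one copy of $p_k$ along the nested pairs turns either trace into $\Tr((p_k\otimes1)(1\otimes p_k))$. By the partial trace formula this is $d_k^2/d_{k-1}$.
\end{proof}

For a pair of unitaries $U\in\cA_n(V)$ and $U'\in\cA_n(\ol V)$, define
\[
\Phi=\Phi(U,U')=\delta^{-1}\re\langle\ol{U'},U\rangle.
\]
Let $U_k=U$ for even $k$ and $U_k=U'$ for odd $k$. Both have squared norm $\delta$, so Lemma \ref{le.calc}(a) gives, for every $k$,
\begin{equation}\label{eq.phi}
\re\langle\ol{U_{k+1}},U_k\rangle=\delta\Phi,\qquad
\|U_k-\ol{U_{k+1}}\|_2^2=2\delta(1-\Phi).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr.main}]
Let $\Phi_*$ be the supremum of $\Phi$ over all $n$ and all pairs; such pairs exist by Lemma \ref{le.calc}(d). By \eqref{eq.phi} we must show that $\Phi_*=1$. Assuming $\Phi_*<1$, we will increase $\Phi(U,U')$ by an amount independent of the pair, which is absurd.

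\textbf{Step 1: the directions.} Fix a pair $U\in\cA_n(V)$, $U'\in\cA_n(\ol V)$. Since $\delta\ge3$ we have $q/(\delta-2)\le q<2/5$. Theorem \ref{th.lift} below thus provides $g_k\in\cA_n(L_k)$ and $h_k\in\cA_n(R_k)$ with
\[
g_k^*g_k=g_kg_k^*=p_k,\qquad h_k^*h_k=h_kh_k^*=p_k,
\]
such that the numbers
\[
\lambda'_k=d_k^{-1}\langle g_k,U_k\odot g_{k-1}\rangle,\qquad
\lambda_k=d_k^{-1}\langle h_k,h_{k-1}\odot U_k\rangle
\]
lie between $1-\frac25(1-\Phi)$ and $1$. Consequently
\begin{equation}\label{eq.gain}
\lambda_k\lambda'_k-\Phi\ge\lambda_k+\lambda_k'-1-\Phi\ge\tfrac15(1-\Phi).
\end{equation}
Put $Z_k=Z_k(g_k,h_k)$ and $c_k=\|Z_k\|_2^2$. By Lemma \ref{le.wick}(b) and \eqref{eq.dim},
\[
c_k=\frac{d_k^2}{\delta\,d_{k-1}^2}\ge\delta^{-1},\qquad c_1=\delta.
\]

\textbf{Step 2: indices of equal parity.} Let $k\equiv l \pmod 2$ and $T=\ol{U_{k+1}}$. We claim that
\begin{equation}\label{eq.same}
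\re\langle Z_l,U_kT^*Z_k\rangle=\re\langle Z_l,Z_kT^*U_k\rangle=
\begin{cases}c_k\Phi&\text{if }l=k,\\0&\text{otherwise.}\end{cases}
\end{equation}
The position of the free indices of $Z_k$ shows that
\[
U_kT^*Z_k=Z_k\bigl((U_kT^*\otimes1)g_k,\,h_k\bigr),\qquad
Z_kT^*U_k=Z_k\bigl(g_k,\,h_k(1\otimes T^*U_k)\bigr).
\]
The new arguments are non-crossing, being contractions of $U_k\odot\ol T\odot g_k$ and $h_k\odot\ol T\odot U_k$ as in \eqref{eq.triple}. For $l>k$ the claim follows from Lemma \ref{le.wick}(a). The same lemma applies for $l<k$ once the inner products are rewritten as $\langle TU_k^*Z_l,Z_k\rangle$ and $\langle Z_lU_k^*T,Z_k\rangle$.

For $l=k$, note that $E(U_kT^*)$ and $E(T^*U_k)$ are intertwiners of the irreducible representation $V_k$. Both therefore equal the scalar $\delta^{-1}\langle T,U_k\rangle$, whose real part is $\Phi$. Using $g_kg_k^*=p_k$ and $h_k^*h_k=p_k$ in Lemma \ref{le.calc}(a), we find
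\[
\re\langle g_k,(U_kT^*\otimes1)g_k\rangle
=\re\langle h_k,h_k(1\otimes T^*U_k)\rangle=d_k\Phi.
\]
Lemma \ref{le.wick}(b) now gives \eqref{eq.same}.

\textbf{Step 3: indices of opposite parity.} For $k\not\equiv l\pmod 2$ we claim that
\begin{equation}\label{eq.opp}
\langle Z_l,U_l\ol{Z_k}^{\,*}U_l\rangle=
\begin{cases}c_l\lambda_l\lambda'_l&\text{if }l=k+1,\\0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq.triple},
\[
U_l\ol{Z_k}^{\,*}U_l=(1\otimes r^*)(U_l\odot Z_k\odot U_l)(r\otimes1)
=Z_{k+1}(U_{k+1}\odot g_k,\,h_k\odot U_{k+1}).
\]
So Lemma \ref{le.wick} settles the cases $l\ge k+1$.

Suppose $l<k$. By Lemma \ref{le.calc}(c) the map $Y\mapsto U_lY^*U_l$ is an antiunitary involution. Conjugation is antiunitary too, so
\begin{equation}\label{eq.flip}
\langle Z_l,U_l\ol{Z_k}^{\,*}U_l\rangle
=\langle\ol{Z_k},U_lZ_l^*U_l\rangle
=\langle\ol{U_lZ_l^*U_l},Z_k\rangle.
\end{equation}
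Conjugating \eqref{eq.triple} gives
\[
\ol{U_lZ_l^*U_l}=(r^*\otimes1)(\ol{U_l}\odot Z_l\odot\ol{U_l})(1\otimes r).
\]
This has the form $s(g'\odot S\odot h')t$ with $g'=(r^*\otimes1)(\ol{U_l}\odot g_l)$. The target of $g'$ is a word of length $l-1<k$, so \eqref{eq.flip} vanishes by Lemma \ref{le.wick}(a).

\textbf{Step 4: the perturbation.} Choose an integer $K$ with $(K-1)(1-\Phi_*)\ge10\delta^2$. Let $Z$ and $Z'$ be the sums of the $Z_k$ over the even and the odd $k\in\{1,\dots,K\}$, respectively. The operators
\[
A=U^*Z-Z^*U,\qquad A'=U'^*Z'-Z'^*U'
\]
are skew-adjoint. By Lemma \ref{le.calc}(c),
\[
U(t)=Ue^{tA}\in\cA_{n+1}(V),\qquad U'(t)=U'e^{-tA'}\in\cA_{n+1}(\ol V)
\]
are non-crossing unitaries for all real $t$.

We expand $\delta\Phi(U(t),U'(t))$ in powers of $t$, using
\[
UA=Z-UZ^*U,\qquad UA^2=ZU^*Z-ZZ^*U-UZ^*Z+UZ^*UZ^*U
\]
and their primed analogues. The state $\varphi$ is invariant under the automorphisms that multiply $S$ by a scalar of modulus one and fix $S^1,\dots,S^n$. So a term survives only if it contains entries of $S$ and their adjoints equally often. In particular there is no linear term.

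By Lemma \ref{le.calc}(a),(c), used as in \eqref{eq.flip}, the coefficient of $t^2$ is the real part of
\begin{align*}
\langle Z,U\ol{Z'}^{\,*}U\rangle+\langle Z',U'\ol Z^{\,*}U'\rangle
&-\tfrac12\langle Z,\;U\ol{U'}^{\,*}Z+Z\ol{U'}^{\,*}U\rangle\\
&-\tfrac12\langle Z',\;U'\ol U^{\,*}Z'+Z'\ol U^{\,*}U'\rangle.
\end{align*}
Here the first two terms come from the product of the first derivatives, and the others from the second derivatives. By \eqref{eq.same}, \eqref{eq.opp} and \eqref{eq.gain}, the coefficient equals
\[
\sum_{k=2}^Kc_k\lambda_k\lambda_k'-\Phi\sum_{k=1}^Kc_k
\ \ge\ \frac{(K-1)(1-\Phi_*)}{5\delta}-\delta\ \ge\ \delta.
\]

Since $g_k$ and $h_k$ are contractions, the operator norms of $A$ and $A'$ are bounded in terms of $Q$ and $K$ alone. Taylor's formula yields
\[
\Phi(U(t),U'(t))\ge\Phi(U,U')+t^2-Ct^3\qquad(t\ge0),
\]
with $C>0$ depending only on $Q$ and $K$. Taking $t=1/(2C)$ gives the uniform increase we wanted.
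\end{proof}

\subsection{Unitary lifts along alternating words}

If $U'=\ol U$, the product $U_1\odot\cdots\odot U_k$ commutes with $p_k$ and restricts to a unitary on its range. The result below, used in Step 1, replaces these restrictions for an arbitrary pair. Its point is that the error made at each step is bounded independently of $k$.

\begin{theorem}\label{th.lift}
Let $\delta>2$, and let $U\in\cA_n(V)$ and $U'\in\cA_n(\ol V)$ be unitaries. There are $g_k\in\cA_n(L_k)$ and $h_k\in\cA_n(R_k)$, $k\ge0$, all partial isometries with initial and final projection $p_k$, such that for $k\ge1$ the numbers
\[
\lambda'_k=d_k^{-1}\langle g_k,U_k\odot g_{k-1}\rangle,\qquad
\lambda_k=d_k^{-1}\langle h_k,h_{k-1}\odot U_k\rangle
\]
are real and lie between $1-\frac{q}{\delta-2}(1-\Phi)$ and $1$.
\end{theorem}

\begin{proof}
Set $h_0=1$ and $h_1=U_1$, so that $\lambda_1=1$. Given $h_0,\dots,h_k$, define
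\[
\mu_k=d_k^{-1}\re\langle h_k,h_{k-1}\odot\ol{U_{k+1}}\rangle.
\]
For $Y\in\cA_n(V_k)$ we have $(h_{k-1}\odot Y)^*(h_{k-1}\odot Y)=p_{k-1}\otimes Y^*Y$, and $E(Y^*Y)$ is the scalar $\delta^{-1}\|Y\|_2^2$. Hence
\begin{equation}\label{eq.norm}
\|(h_{k-1}\odot Y)p_k\|_2^2=d_k\delta^{-1}\|Y\|_2^2.
\end{equation}
The three matrices
\[
h_k,\qquad (h_{k-1}\odot U_k)p_k,\qquad (h_{k-1}\odot\ol{U_{k+1}})p_k
\]
thus have squared norm $d_k$. Their squared mutual distances are $2d_k$ times $1-\lambda_k$, $1-\mu_k$ and, by \eqref{eq.phi}, $1-\Phi$. The triangle inequality gives
\begin{equation}\label{eq.tri}
\sqrt{1-\mu_k}\le\sqrt{1-\lambda_k}+\sqrt{1-\Phi}.
\end{equation}

We now construct $h_{k+1}$. Let $z\subset R_{k+1}$ be the range of $p_k\otimes1$. Then $X=h_k\odot U_{k+1}$ is a unitary in $\cA_n(z)$. The finite von Neumann algebra $\cP=X^*\cA_n(z)$ of Lemma \ref{le.calc}(c) contains the projections
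\[
P=p_{k+1},\qquad P'=X^*p_{k+1}X.
\]
With $\iota$ as in \eqref{eq.wenzl}, the element $w_-=X^*\iota h_{k-1}\iota^*\in\cP$ is a partial isometry from $1-P$ to $1-P'$. As $\cP$ is finite, $P$ and $P'$ are equivalent too, and the polar part of $P'P$ extends to a partial isometry $w\in\cP$ from $P$ onto $P'$. Put $h_{k+1}=Xw$. This is a non-crossing matrix with initial and final projection $p_{k+1}$, and
\[
d_{k+1}\lambda_{k+1}=\tau(w^*)=\tau(w^*P'P)=\tau(|P'P|).
\]
In particular $0\le\lambda_{k+1}\le1$.

Let $f(s)=1-\sqrt{1-s}$ and $b=(1-P')P$. The identity $\tau(f(b^*b))=\tau(f(bb^*))$ reads
\[
\tau(P)-\tau(|P'P|)=\tau(1-P')-\tau\bigl(|(1-P)(1-P')|\bigr).
\]
The left side is $d_{k+1}(1-\lambda_{k+1})$, and $\tau(1-P')=\tau(1-P)=d_{k-1}$. Moreover, by Lemma \ref{le.calc}(b),
\begin{align*}
\tau\bigl(|(1-P)(1-P')|\bigr)\ge\re\tau(w_-^*)
&=\frac{d_{k-1}}{d_k}\re\langle h_{k-1},(1\otimes r^*)(h_k\odot U_{k+1})(1\otimes r)\rangle\\
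&=d_{k-1}\mu_k.
\end{align*}
Together with \eqref{eq.dim} this gives
\[
1-\lambda_{k+1}\le\frac{d_{k-1}}{d_{k+1}}(1-\mu_k)\le q^2(1-\mu_k).
\]
By \eqref{eq.tri}, then, $\sqrt{1-\lambda_{k+1}}\le q\bigl(\sqrt{1-\lambda_k}+\sqrt{1-\Phi}\bigr)$. Induction yields
\[
1-\lambda_k\le\frac{q^2}{(1-q)^2}(1-\Phi)=\frac{q}{\delta-2}(1-\Phi).
\]

The $g_k$ are built in the same way from $X=U_{k+1}\odot g_k$, using the mirror image of \eqref{eq.wenzl} and the second identity in Lemma \ref{le.calc}(b). Equation \eqref{eq.norm} is replaced by
\[
\|p_k(Y\odot g_{k-1})\|_2^2=d_k\delta^{-1}\|Y\|_2^2,
\]
which follows from $(Y\odot g_{k-1})(Y\odot g_{k-1})^*=YY^*\otimes p_{k-1}$ and Lemma \ref{le.calc}(a).
\end{proof}

\section{An application to Connes embeddability}\label{se.appl}

Fix a free ultrafilter $\omega$ on the positive integers, and let $(\cM^\omega,\varphi^\omega)$ be the Ocneanu ultrapower. The state $\varphi^\omega$ is faithful and normal. A bounded sequence of eigenoperators of $\sigma$ with a common eigenvalue defines an element of $\cM^\omega$, which is an eigenoperator of the modular group of $\varphi^\omega$ \cite{ah}.

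\begin{theorem}\label{th.u}
For all $N\ge2$ and $F\in GL_N(\bC)$, the algebra $L^\infty(U_F^+)$ has the QWEP.
\end{theorem}

\begin{proof}
For $N=2$ the algebra is a free Araki--Woods factor \cite{ban,dc}, and (Q1) applies.

Let $N\ge3$, so that $\delta\ge3$. Proposition \ref{pr.main} provides non-crossing unitaries $U^{(m)}$ and $U'^{(m)}$ with $\|\ol{U^{(m)}}-U'^{(m)}\|_2\to0$. By \eqref{eq.nc} they define unitary matrices $U$ and $U'$ over $\cM^\omega$ whose entries are modular eigenoperators. Faithfulness of $\varphi^\omega$ gives $\ol U=U'$. There is therefore a $*$-homomorphism
\[
\pi:\cO(U_F^+)\to\cM^\omega,\qquad u_{ij}\mapsto U_{ij}.
\]

We claim that $\psi=\varphi^\omega\circ\pi$ is the Haar state. For a word $y$, the matrix $(\id\otimes\psi)(u^y)$ is the limit along $\omega$ of $E(W_m)$, where $W_m\in\cA(y)$ is the corresponding $\odot$-product of copies of $U^{(m)}$ and $\ol{U^{(m)}}$. By \eqref{eq.nc} its range lies in $\Fix(y)$, the span of the non-crossing pairings. Every non-trivial irreducible $x$ admits an isometric intertwiner $s$ into some word $y$, and $s^*$ annihilates $\Fix(y)$. So
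\[
(\id\otimes\psi)(u^x)=s^*(\id\otimes\psi)(u^y)s=0,
\]
which proves the claim.

Since $\varphi^\omega$ is faithful and normal, $\pi$ extends to an isomorphism of $L^\infty(U_F^+)$ onto the von Neumann algebra generated by the $U_{ij}$. That algebra is invariant under the modular group, so by Takesaki's theorem \cite{tak} it is the range of a faithful normal conditional expectation on $\cM^\omega$. We conclude by (Q1), (Q3) and (Q2).
\end{proof}

The orthogonal case follows from the unitary one.

\begin{theorem}\label{th.o}
For all $N\ge2$ and $F\in GL_N(\bC)$ with $F\ol F=\pm1$, the algebra $L^\infty(O_F^+)$ has the QWEP.
\end{theorem}

\begin{proof}
Write $\cN=L^\infty(O_F^+)=\cN_0\oplus\cN_1$ for the decomposition into even and odd parts under the automorphism $v\mapsto-v$. The projective version $\cN_0$ is generated by the elements $v_{ij}^*v_{kl}$.

By \cite[Th\'eor\`eme 1]{ban}, the assignment $u\mapsto zv$ is a state-preserving embedding of $L^\infty(U_F^+)$ into the free product $L^\infty(\bT)*\cN$, where $z$ is the generator of $L^\infty(\bT)$. It identifies $\cN_0$ with the subalgebra of $L^\infty(U_F^+)$ generated by the $u_{ij}^*u_{kl}$. This subalgebra is invariant under the modular group of the Haar state, hence is the range of a conditional expectation. By Theorem \ref{th.u} and (Q2), $\cN_0$ has the QWEP.

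For $a=a_0+a_1\in\cN_0\oplus\cN_1$ put
\[
\theta(a)=
\begin{pmatrix}1&0\\0&v^*\end{pmatrix}
\begin{pmatrix}1_N\otimes a_0&1_N\otimes a_1\\1_N\otimes a_1&1_N\otimes a_0\end{pmatrix}
\begin{pmatrix}1&0\\0&v\end{pmatrix}.
\]
The entries of $v$ are odd, so $\theta$ is a unital $*$-homomorphism from $\cN$ to $M_{2N}(\cN_0)$. It has a unital completely positive left inverse: undo the conjugation inside $M_{2N}(\cN)$, then compress to the unit vector $2^{-1/2}(e_1\oplus e_1)$. By (Q2), $\cN$ has the QWEP.
\end{proof}

\begin{corollary}
Let $G$ be $U_F^+$ or $O_F^+$ as above. Then $L^\infty(G)$ embeds into $\cR_\infty^\omega$ as the range of a faithful normal conditional expectation. The centralizer of its Haar state embeds into an ultrapower of the hyperfinite $\mathrm{II}_1$ factor.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{th.u} and \ref{th.o} by \cite{ahw}. The centralizer is a tracial algebra and the range of a conditional expectation, so the second follows from (Q2) and \cite{kirch}.
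\end{proof}

\begin{remark}
For $F=1$ and $N\ge3$ the argument recovers Theorem \ref{th.old} without induction on $N$. It does not recover the residual finiteness proved in \cite{chi-rfd,chi}, since our models satisfy the relations only approximately.
\end{remark}

\end{document}
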